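\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oK}{\overline{\mathcal{K}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Vv}{\boldsymbol{v}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[]{Value distribution of differential polynomials in holomorphic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
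\subjclass[2020]{Primary 37F80; Secondary 37F10, 32H30, 32U40}
\keywords{value distribution, differential polynomial, moving target, Green current, endomorphism of projective space}

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $d>1$, and let $P[f^n]$ be a polynomial in the coordinates, the components of $f^n$, and their partial derivatives of any order. When $f$ has no exceptional set, we show that every level set of $P[f^n]$ equidistributes towards the Green current, provided only that its degree tends to infinity. For arbitrary $f$, we show that every limit current is a pullback under every iterate of $f$. We deduce that the equidistribution theorem of Dinh and Sibony for hypersurfaces holds for moving targets.

In dimension one, we also bound the number of common zeros of two differential polynomials in $f^n$, and the number of multiple zeros of one.
\end{abstract}

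\maketitle

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\bP^k=\bP^k(\bC)$, $k\ge1$, of algebraic degree $d>1$, and let $\omega$ be the Fubini--Study form of mass $1$. The \emph{Green current} of $f$ is
\begin{gather*}
T:=\lim_{n\to\infty}\frac{(f^n)^*\omega}{d^n}.
\end{gather*}
It belongs to the compact set $\cC$ of positive closed $(1,1)$-currents of mass $1$ on $\bP^k$, and for $k=1$ it is the measure of maximal entropy. Only finitely many algebraic subsets $A$ of $\bP^k$ satisfy $f^{-1}(A)=A$. Following \cite{DS08}, we define the \emph{exceptional set} $E(f)$ as the union of the minimal non-empty proper ones. It is empty for a Zariski generic $f$.

For a non-constant rational function $s$ on $\bP^k$ and $a\in\bP^1$, let $[s=a]$ be the current of integration along the divisor of zeros of $s-a$, or of poles of $s$ if $a=\infty$. Its mass is independent of $a$ and is denoted by $\deg s$.

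By Brolin \cite{Brolin}, Lyubich \cite{Lyubich}, and Freire--Lopes--Ma\~n\'e \cite{FLM} for $k=1$, and by Dinh--Sibony \cite{DS08} in general (after \cite{FS95,RS97,FJ}), \emph{every hypersurface $H$ containing no irreducible component of $E(f)$ satisfies}
\begin{gather}
\lim_{n\to\infty}\frac{(f^n)^*[H]}{d^n\deg H}=T\quad\text{on }\bP^k.\label{eq:fixed}
\end{gather}
Taflin \cite{Taflin} obtained an exponential rate for generic $H$, and Liu--Yang--You \cite{LYY} recently treated fixed targets of every codimension.

Much less is known about the derivatives of $f^n$. For a polynomial $f\in\bC[z]$, the roots of $(f^n)'=a$ equidistribute for $a$ outside a polar set by Gauthier--Vigny \cite{GV}, and for every $a\in\bC^*$ by Okuyama \cite{Ok17}. Okuyama--Vigny \cite{OV} proved the same for $(f^n)^{(m)}=a$, along with non-archimedean, arithmetic, and H\'enon counterparts, and Okuyama \cite{Ok23} settled the value $a=0$. The motivation given in \cite{OV} is a dynamical analogue of the value distribution theory of jets of meromorphic mappings (cf.\ \cite{Yamanoi13}).

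The proofs for higher derivatives use the B\"ottcher coordinate and the classification of Fatou components. Neither is available for a general endomorphism of $\bP^k$, whose Fatou components may even wander \cite{ABDPR}. The purpose of this article is to treat all dimensions and all algebraic differential equations at once, by an argument that never refers to the Fatou set.

\subsection{Differential polynomials in the iterates}
Fix affine coordinates $z=(z_1,\ldots,z_k)$ on $\bP^k$. A \emph{differential polynomial} $P$ is a complex polynomial in $z$ and in finitely many of the variables $y_{i,\alpha}$, where $1\le i\le k$ and $\alpha\in(\bN\cup\{0\})^k$. Substituting $\partial^\alpha(z_i\circ f^n)$ for $y_{i,\alpha}$, we obtain a rational function $P[f^n]$ on $\bP^k$.

The first theorem says that these functions have no exceptional values.

\begin{mainth}\label{th:diff}
Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $d>1$ with $E(f)=\emptyset$, and let $P$ be a differential polynomial. Then for every $a\in\bP^1$,
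\begin{gather*}
\frac{\bigl[P[f^n]=a\bigr]}{\deg P[f^n]}\longrightarrow T\quad\text{on }\bP^k
\end{gather*}
as currents, along every sequence of integers $n$ on which $\deg P[f^n]\to\infty$. This remains true when $a$ and the coefficients of $P$ depend on $n$ in an arbitrary way, the order and the degree of $P$ being bounded.
\end{mainth}

There is no genericity or Diophantine condition on $P$ or $a$, and the iterates of $f$ are allowed to satisfy other differential equations. For instance, the locus where $D(f^n)$ has a given eigenvalue $\lambda\in\bC$ equidistributes towards $T$ whenever $E(f)=\emptyset$ (Remark \ref{rem:eigen}). Some assumption on $f$ is needed. For $f=(z_1^d,z_2^d)$ and $\lambda\neq0$, the same locus is given by
\begin{gather*}
(d^nz_1^{d^n-1}-\lambda)(d^nz_2^{d^n-1}-\lambda)=0,
\end{gather*}
and its limit on $\bC^2$ is $\frac12\ddc(\log^+|z_1|+\log^+|z_2|)\neq T$.

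\subsection{Sequences of finite rank}
Let $\cK:=\bC(z_1,\ldots,z_k)$ and, for each $l\ge0$, let
\begin{gather*}
\cK_l:=\{b\circ f^l:b\in\cK\},
\end{gather*}
a subfield over which $\cK$ has degree $d^{kl}$. We say that a sequence $(s_n)$ in $\cK$ has \emph{finite rank} if there is $N_0\in\bN$ such that, for every $l$, all but finitely many of its terms lie in one $\cK_l$-vector subspace of $\cK$ of dimension $\le N_0$. We will see that $(P[f^n])$ has finite rank. So has each entry of a cocycle $A_n:=(A\circ f^{n-1})\cdots(A\circ f)A$, where $A$ is any square matrix over $\cK$, because $A_n=(A_{n-l}\circ f^l)A_l$.

We call $S\in\cC$ \emph{infinitely divisible} if for every $l$ there is $S_l\in\cC$ with $S=d^{-l}(f^l)^*S_l$. Such currents arise in \cite{DS08} as limits of pullbacks of fixed targets. The central result of the article, which holds for every $f$, is that sequences of finite rank have no other limits.

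\begin{mainth}\label{th:rank}
Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $d>1$, let $(s_n)$ be a sequence of finite rank with $\deg s_n\to\infty$, and let $(a_n)$ be a sequence in $\bP^1$. Then every limit point of
\begin{gather*}
\frac{[s_n=a_n]}{\deg s_n}\quad\text{as }n\to\infty
\end{gather*}
is infinitely divisible. In particular, these currents tend to $T$ if $E(f)=\emptyset$.
\end{mainth}

When $E(f)\ne\emptyset$, the values of a potential on $E(f)$ decide whether the limit is $T$. This recovers the results of \cite{OV,Ok23} on complex polynomials in a few lines (Remark \ref{rem:poly}). For $f(z)=z^d$, infinitely divisible measures are rotation invariant, and Theorem \ref{th:rank} contains the qualitative form of the angular equidistribution of zeros of polynomials with boundedly many terms (cf.\ \cite{Hayman}).

The proof compares the values of $s_n$ at the $d^{kl}$ points of a fiber of $f^l$. They satisfy linear relations whose coefficients do not depend on $n$. A monodromy argument then shows that a limit potential is maximal at most points of the fiber. The remaining points are controlled through the potential-theoretic approach to the second main theorem due to Eremenko and Sodin \cite{ES}, in the form given in \cite{EFS}. The method gives no rate of convergence.

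\subsection{Moving targets}
For $k=1$, Lyubich \cite{Lyubich} also proved the equidistribution of the roots of $f^n=g$ for any non-constant rational function $g$. For $k\ge2$, the equation $f^n(z)=z$ was treated by Briend--Duval \cite{BD}, but to our knowledge no analogue of \eqref{eq:fixed} for a hypersurface moving with $z$ was known. We obtain one under the hypothesis of \eqref{eq:fixed} on the generic member of the family.

\begin{mainth}\label{th:moving}
Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $d>1$. Let $H$ be a hypersurface in $\bP^k\times\bP^k$ of bidegree $(e',e)$, $e\ge1$, which contains $\bP^k\times E$ for no irreducible component $E$ of $E(f)$. Then $H$ does not contain the graph of $f^n$ for $n\gg1$, and
\begin{gather*}
\lim_{n\to\infty}\frac{(\mathrm{id},f^n)^*[H]}{ed^n+e'}=T\quad\text{on }\bP^k.
\end{gather*}
\end{mainth}

\subsection{Common zeros and multiple zeros}
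The second main theorems of Yamanoi \cite{Yamanoi04} and of Noguchi--Winkelmann--Yamanoi \cite{NWY} count zeros without multiplicity, and the latter also shows that jets rarely meet subvarieties of codimension two. Our last theorem is a dynamical counterpart for $k=1$.

For $P\in\bC(z)[y_0,\ldots,y_m]$, set $P[f^n]:=P(f^n,(f^n)',\ldots,(f^n)^{(m)})$. A \emph{constant solution} of $P$ is a number $c\in\bC$ with $P(c,0,\ldots,0)=0$ in $\bC(z)$. We write $\ord_x^+:=\max\{0,\ord_x\}$. A rational function is \emph{integrable} if it is conjugate to $z^{\pm d}$, to a Chebyshev polynomial or its negative, or to a Latt\`es map.

\begin{mainth}\label{th:gcd}
Let $f\in\bC(z)$ be of degree $d>1$ and not integrable. If $P,Q\in\bC(z)[y_0,\ldots,y_m]$ are non-zero, coprime, and without a common constant solution, then
\begin{gather}
\sum_{x\in\bC:\,f^n(x)\ne\infty}\min\bigl\{\ord_x^+P[f^n],\ \ord_x^+Q[f^n]\bigr\}=o(d^n)\quad\text{as }n\to\infty.\label{eq:gcd}
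\end{gather}
If $P$ is non-zero, square-free, and without a constant solution, then the multiple zeros of $P[f^n]$ in $\bC\setminus f^{-n}(\infty)$ have total multiplicity $o(d^n)$.
\end{mainth}

In particular, for such $f$, every $m\ge1$, and every $a\in\bC^*$, all but $o(d^n)$ roots of $(f^n)^{(m)}=a$ in $\bC$ are simple. The estimate \eqref{eq:gcd} fails for $f(z)=z^d$, as $P=zy_0y_2+y_0y_1-zy_1^2$ and $Q=y_0-z$ show.

\subsection*{Organization of the article}
Section \ref{sec:main} is devoted to Theorems \ref{th:diff} and \ref{th:rank}. After the background in Subsection \ref{sec:background}, we prove a potential-theoretic lemma in Subsection \ref{sec:psh} and an algebraic one in Subsection \ref{sec:conj}. We combine them in Subsection \ref{sec:proofrank}, and specialize to differential polynomials in Subsection \ref{sec:proofdiff}. Theorems \ref{th:moving} and \ref{th:gcd} are proved in Sections \ref{sec:moving} and \ref{sec:gcd}, respectively.

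\section{Proofs of Theorems \ref{th:diff} and \ref{th:rank}}\label{sec:main}

\subsection{Background from pluripotential theory and dynamics}\label{sec:background}
We refer to \cite{DS10,GZ} for the following facts. We have $T=\omega+\ddc g_f$ with $g_f$ continuous, $f^*T=dT$, and $f_*T=d^{k-1}T$. The probability measure $\mu:=T^k$ satisfies $f^*\mu=d^k\mu$ and $f_*\mu=\mu$.

A function $u\not\equiv-\infty$ is \emph{$T$-psh} if $u+g_f$ is $\omega$-plurisubharmonic. Every $S\in\cC$ is $T+\ddc u$ for a $T$-psh \emph{potential} $u$, unique up to a constant. An inequality between two $T$-psh functions which holds almost everywhere (a.e., always for $\omega^k$) holds everywhere. The $T$-psh functions with maximum $0$ form a compact subset of $L^1(\omega^k)$, and there is $C_0>0$ such that every $T$-psh function $u$ satisfies
\begin{gather}
\int u\,\omega^k\ge\max u-C_0\quad\text{and}\quad\int u\,\rd\mu\ge\max u-C_0.\label{eq:CLN}
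\end{gather}

For $l\ge0$, we average over the fibers of $f^l$, with multiplicities:
\begin{gather*}
(\Pi_l\varphi)(z):=d^{-kl}\sum_{z':\,f^l(z')=f^l(z)}\varphi(z').
\end{gather*}
The operator $\Pi_l$ is positive, preserves integrals against $\mu$, and satisfies $\Pi_j\Pi_l=\Pi_j$ for $j\ge l$. If $u$ is $T$-psh, then so are $v:=d^{-(k-1)l}(f^l)_*u$ and $\Pi_lu=d^{-l}v\circ f^l$. Hence \emph{$T+\ddc u$ is infinitely divisible if and only if $\Pi_lu=u$ a.e.\ for every $l$}. Pullback is continuous on positive closed $(1,1)$-currents, so any $S\in\cC$ which is a limit of currents $(f^l)^*R_l$, with $l\to\infty$ and $R_l$ positive and closed, is infinitely divisible.

We use the uniform version of \eqref{eq:fixed}.

\begin{theorem}[Dinh--Sibony {\cite[Theorem 7.1]{DS08}}]\label{th:DS}
Let $(v_n)$ be a sequence of $T$-psh functions which is bounded in $L^1(\bP^k)$ and in $L^1(E)$ for every irreducible component $E$ of $E(f)$. Then $d^{-n}v_n\circ f^n\to0$ in $L^1(\bP^k)$.
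\end{theorem}

By compactness, applied on $\bP^k$ and on a desingularization of $E$, the hypothesis holds when the numbers $\max_{\bP^k}v_n$ and $\max_Ev_n$ are bounded. If $S\in\cC$ is infinitely divisible and its potential $u$ is normalized by $\max u=0$, then $u=d^{-n}v_n\circ f^n$ with $v_n$ $T$-psh and $\max v_n=0$. Since $f$ permutes the components of $E(f)$, we obtain
\begin{gather}
S=T\iff\max_Eu=0\ \text{ for every irreducible component }E\text{ of }E(f).\label{eq:criterion}
\end{gather}

\begin{lemma}\label{lem:capacity}
Let $(\Phi_l)$ be a uniformly bounded sequence of $T$-psh functions decreasing to $\Phi$. Then
\begin{gather*}
\lim_{l\to\infty}\ \sup_{j\ge0}\int\Pi_j(\Phi_l-\Phi)\,\omega^k=0.
\end{gather*}
\end{lemma}

\begin{proof}
Define an absolutely continuous probability measure $\nu_j$ by $\int\varphi\,\rd\nu_j:=\int\Pi_j\varphi\,\omega^k$. For a $T$-psh function $u$, \eqref{eq:CLN} gives
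\begin{gather*}
\int u\,\rd\nu_j\ge\max\Pi_ju-C_0\ge\int u\,\rd\mu-C_0\ge\max u-2C_0.
\end{gather*}
Hence $\int(\max V-V)\,\rd\nu_j\le C_1$ for all $\omega$-psh $V$, with $C_1$ independent of $j$.

Let $A$ be a compact set with $\nu_j(A)>0$. Its $\omega$-psh extremal function $V_A^*$ vanishes a.e.\ on $A$, so $\nu_j(A)\max V_A^*\le C_1$. The Alexander--Taylor inequality states that $\max V_A^*\ge\Capa(A)^{-1/k}-1$, where $\Capa$ is the Monge--Amp\`ere capacity (see \cite{GZ}). By inner regularity, $\sup_j\nu_j(A)\to0$ as $\Capa(A)\to0$, for Borel sets $A$. Finally, decreasing sequences converge in capacity (see \cite{GZ}), that is, $\Capa(\{\Phi_l-\Phi>\delta\})\to0$ for every $\delta>0$. As $\Phi_l-\Phi$ is uniformly bounded, the lemma follows.
\end{proof}

\subsection{Plurisubharmonic functions indexed by vectors}\label{sec:psh}
On a plane domain, the differences of locally bounded subharmonic functions are finely continuous and form a vector space stable under $\max$ and $\min$. Such a difference $w$ is subharmonic if the signed measure $\Delta w$ is $\ge0$. We need three further facts.
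\begin{itemize}
\item[(P1)] If $w\ge0$, then $\Delta w\ge0$ on the set $\{w=0\}$ (Grishin's lemma; see \cite{Fuglede,Sodin}).
\item[(P2)] If $w=0$ on a finely open Borel set, then $\Delta w=0$ on that set (see \cite{BT}).
\item[(P3)] If $w_1,\ldots,w_q$ and all the functions $\min\{w_i,w_j\}$ are subharmonic, then so is $\min_iw_i$ (Eremenko--Fuglede--Sodin \cite{EFS}).
\end{itemize}

Let $(\Vv_i)_{i\in\Lambda}$ be a finite family of non-zero vectors spanning a space of dimension $N$ over some field. For $I\subset\Lambda$, let $\rk I$ be the dimension of the span of $(\Vv_i)_{i\in I}$. Families of functions like the one below occur in the theory of holomorphic curves (cf.\ \cite{ES,Eremenko}). What matters for us is that the conclusion does not involve $\#\Lambda$.

\begin{lemma}\label{lem:psh}
Let $u_i$, $i\in\Lambda$, be bounded plurisubharmonic functions on a ball in $\bC^k$, and set $u_I:=\max_{i\in I}u_i$. Suppose that $u_i\le u_I$ whenever $\Vv_i$ lies in the span of $(\Vv_j)_{j\in I}$. Set
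\begin{gather*}
m_r:=\min\{u_I:\rk I\ge r\},\quad 1\le r\le N.
\end{gather*}
Then $\sum_{r=1}^N2^{r-1}m_r$ is plurisubharmonic.
\end{lemma}

\begin{proof}
The functions $\phi_r:=\sum_{s=r}^N2^{s-r}m_s$ are upper semicontinuous, so by restricting to complex lines we may assume $k=1$. Note that $\min_iu_i=m_1\le\cdots\le m_N=\max_iu_i$.

We first claim that for every non-empty $I$ and every point $x$,
\begin{gather}
u_I(x)=m_s(x)\quad\text{for some }s\ge\rk I.\label{eq:selection}
\end{gather}
Indeed, let $F:=\{i:u_i(x)\le u_I(x)\}\supset I$ and $s:=\rk F$. Then $m_s(x)\le u_I(x)$. If some $J$ of rank $\ge s$ had $u_J(x)<u_I(x)$, then $J$ would be contained in $F$ and have the same span. This would give $u_I\le u_J$, a contradiction.

Let us show by descending induction on $r$ that
\begin{gather}
\Delta\phi_r\ge0\quad\text{and}\quad\Delta\phi_r\ge\Delta m_s\quad\text{for every }s\ge r.\label{eq:induction}
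\end{gather}
This is clear for $r=N$. Assume it for $r+1$, and let $\rk I\ge r+1$. With $m_{N+1}:=+\infty$, the sets
\begin{gather*}
A_s:=\{u_I=m_s<m_{s+1}\},\quad r<s\le N,
\end{gather*}
cover the domain by \eqref{eq:selection}. Set $w:=\max\{u_I,m_s\}$. By \eqref{eq:selection} again, $w=m_s$ on the finely open set $\{u_I<m_{s+1}\}\supset A_s$, so $\Delta w=\Delta m_s$ on $A_s$ by (P2). Moreover $w\ge u_I$, with equality on $A_s$, so $\Delta w\ge\Delta u_I$ on $A_s$ by (P1). The induction hypothesis now yields
\begin{gather}
\Delta u_I\le\Delta\phi_{r+1}\quad\text{whenever }\rk I\ge r+1.\label{eq:dominate}
\end{gather}

We have $m_r=\min_Fu_F$, where $F$ runs over the maximal subsets of $\Lambda$ of rank $r$. For two distinct such sets $F,F'$, we have $\rk(F\cup F')\ge r+1$, so that
\begin{gather*}
\min\{u_F,u_{F'}\}+\phi_{r+1}=u_F+u_{F'}+(\phi_{r+1}-u_{F\cup F'})
\end{gather*}
is subharmonic by \eqref{eq:dominate}. By (P3) applied to the functions $u_F+\phi_{r+1}$, the function $m_r+\phi_{r+1}$ is subharmonic. Since $\phi_r=m_r+2\phi_{r+1}$, we get $\Delta\phi_r\ge\Delta\phi_{r+1}$ and $\Delta\phi_r\ge\Delta m_r$. This proves \eqref{eq:induction}, and the case $r=1$ is the lemma.
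\end{proof}

\subsection{The conjugates of a sequence of finite rank}\label{sec:conj}
Fix an algebraic closure $\oK$ of $\cK$. Let $\Sigma_l$ be the set of the $d^{kl}$ embeddings $\cK\to\oK$ over $\cK_l$, and let $G_l:=\operatorname{Gal}(\oK/\cK_l)$. Both increase with $l$. The group $G_l$ acts transitively on $\Sigma_l$ by composition, and the sets $g\Sigma_l$, $g\in G_{l+1}$, form a partition of $\Sigma_{l+1}$.

Let $(s_n)$ be a sequence of finite rank in $\cK\setminus\{0\}$. For $\sigma\in\bigcup_l\Sigma_l$, let $\Vv_\sigma\ne0$ be the class of $(\sigma(s_n))_n$ in the $\oK$-vector space of sequences in $\oK$ modulo those which are eventually zero. These vectors define a function $\rk$ as above, and $\rk(gI)=\rk I$ for $g\in G_l$ and $I\subset\Sigma_l$.

For each $l$ and $n\gg1$, we can write $s_n=\sum_{j=1}^{N_0}\alpha_jb_{j,n}$ with $\alpha_j\in\cK$ and $b_{j,n}\in\cK_l$. Then $\sigma(s_n)=\sum_j\sigma(\alpha_j)b_{j,n}$ for $\sigma\in\Sigma_l$, so $\rk\Sigma_l\le N_0$. Hence there are $N$ and $l_0$ such that
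\begin{gather*}
\rk\Sigma_l=N\quad\text{for every }l\ge l_0.
\end{gather*}
Call $\#I/\#\Sigma_l$ the \emph{density} of $I\subset\Sigma_l$, and let $\epsilon_l(r)$ be the largest density of a subset of $\Sigma_l$ of rank $\le r$.

\begin{lemma}\label{lem:density}
The number $\epsilon_l:=\epsilon_l(N-1)$ tends to $0$ as $l\to\infty$.
\end{lemma}

\begin{proof}
The partition of $\Sigma_{l+1}$ shows that $\epsilon_{l+1}(r)\le\epsilon_l(r)$. Since $\epsilon_l(0)=0$ and $\epsilon_l(N)=1$, there is a least $r\in\{1,\ldots,N\}$ with $\epsilon:=\lim_l\epsilon_l(r)>0$. We have to show that $r=N$.

\smallskip
\noindent\textbf{(I)} Call a subset of $\Sigma_l$ a \emph{block} if it is maximal among the subsets of rank $\le r$ and has density $>\epsilon/2$. Any subset realizing $\epsilon_l(r)$ is a block. Two distinct blocks meet in a set of rank $<r$, so of density $\le\eta_l:=\epsilon_l(r-1)$, and $\eta_l\to0$.

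Let $c:=\lceil4/\epsilon\rceil$ and $l\gg1$. There are fewer than $c$ blocks, since $c$ of them would cover a set of density $>2-c^2\eta_l>1$. As $c\eta_l<\epsilon/2$, some element of $\Sigma_l$ lies in exactly one block. By the transitivity of $G_l$, every element does. So the set $\cB_l$ of blocks is a partition of $\Sigma_l$ into parts of equal size, and $\epsilon_l(r)=1/\#\cB_l$. It follows that $\#\cB_l=e:=1/\epsilon$ for $l\gg1$.

A block $B\in\cB_{l+1}$ occupies at most the proportion $1/e$ of each set $g\Sigma_l$, and exactly this proportion on average. Hence $B\cap\Sigma_l$ has density $1/e$ and is a block, and $B\mapsto B\cap\Sigma_l$ is a $G_l$-equivariant bijection $\cB_{l+1}\to\cB_l$. We thus obtain one set $\cB$ of $e$ elements with compatible continuous actions of all the groups $G_l$, $l\ge0$. The action is transitive for $l\gg1$, while $G_0$ fixes the block containing the inclusion $\cK\subset\oK$.

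\smallskip
\noindent\textbf{(II)} By Galois theory and the isomorphism $(f^l)^*:\cK\to\cK_l$, the $G_l$-set $\cB$ corresponds to a normal, possibly disconnected, branched covering $Y_l\to\bP^k$ of degree $e$. Compatibility means that $Y_l\cong f^*Y_{l+1}$, where $f^*$ denotes the normalized pullback. By (I), $Y_l$ is irreducible for $l\gg1$, and $Y_0$ has a section.

Let $\beta$ be the degree of the branch hypersurface of $Y_0$, and let $d^l\ge6\beta$. Suppose that $Y_l$ is branched over an irreducible hypersurface $V$. Then $Y_0\cong(f^l)^*Y_l$ is branched over every component of multiplicity one of the divisor $(f^l)^*V$. So the reduced hypersurface $f^{-l}(V)$ has degree at most
\begin{gather*}
\tfrac12d^l\deg V+\beta\le\tfrac23d^l\deg V,
\end{gather*}
and in turn $\deg f^{-j}(V)\le\frac23d^j\deg V$ for every $j\ge l$. The critical divisor of $f^j$ has degree $(k+1)(d^j-1)$, and it contains the divisor $(f^j)^*V-f^{-j}(V)$ of degree $\ge d^j/3$. For distinct $V$ these divisors have no common component. Taking $j$ large, we see that at most $3(k+1)$ hypersurfaces $V$ occur, for all such $l$ together.

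By the purity of the branch locus, all $Y_l$ with $l\gg1$ are therefore unbranched over one and the same Zariski open subset of $\bP^k$. Its fundamental group is finitely generated, so it has only finitely many coverings of degree $e$. Hence $Y_l\cong Y_{l+j}$ for some $j\ge1$ and some $l$ for which $Y_l$ is irreducible. Then $Y_l\cong(f^j)^*Y_l$, and so
\begin{gather*}
Y_l\cong(f^{jl})^*Y_l\cong(f^{(j-1)l})^*Y_0
\end{gather*}
has a section. Thus $e=1$. This means that $\Sigma_l$ itself is a block for $l\gg1$, so $r=N$.
\end{proof}

We will use the embeddings $\sigma$ geometrically. Let $L_l\subset\oK$ be the Galois closure of $\cK/\cK_l$, and let $\pi:X_l\to\bP^k$ be the normalization of $\bP^k$ in $L_l$. Then $h_l:=f^l\circ\pi$ is a finite Galois covering. Each $\sigma\in\Sigma_l$ is given by $\sigma(s)=s\circ\pi_\sigma$, where $\pi_\sigma$ is $\pi$ composed with a deck transformation of $h_l$, so that $f^l\circ\pi_\sigma=h_l$. Let $U_l$ be the complement of the set of critical values of $f^l$. The covering $h_l$ is unbranched over $U_l$, and for $x\in h_l^{-1}(U_l)$, the map $\sigma\mapsto\pi_\sigma(x)$ is a bijection from $\Sigma_l$ onto $f^{-l}(h_l(x))$.

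Suppose that $\sigma\in\Sigma_l$, $I\subset\Sigma_l$, and $\Vv_\sigma$ lies in the span of $(\Vv_\tau)_{\tau\in I}$. Applying an $L_l$-linear projection $\oK\to L_l$ to a linear relation, we find rational functions $c_\tau$ on $X_l$, \emph{independent of $n$}, such that
\begin{gather}
s_n\circ\pi_\sigma=\sum_{\tau\in I}c_\tau\cdot(s_n\circ\pi_\tau)\quad\text{for }n\gg1.\label{eq:relation}
\end{gather}

\subsection{Proof of Theorem \ref{th:rank}}\label{sec:proofrank}
Subtracting a finite $a_n$ from $s_n$ affects neither the degree nor the finiteness of the rank. So it is enough to treat the divisors $W_n$ of poles and $Z_n$ of zeros of $s_n$. Set $D_n:=\deg s_n$, and keep the notation of Subsection \ref{sec:conj}.

\subsection*{(I)}
Let us show that every limit point $S'$ of $[W_n]/D_n$ is infinitely divisible.

Fix $l\ge l_0$. The divisor $\widehat W_n:=\max_{\sigma\in\Sigma_l}\pi_\sigma^*W_n$ on $X_l$, the maximum being taken coefficientwise, is invariant under deck transformations. So $\widehat W_n=h_l^*Q_n$ for an effective $\bQ$-divisor $Q_n$ on $\bP^k$, and $W_n\le(f^l)^*Q_n$. By \eqref{eq:relation}, there is an effective divisor $C$ on $X_l$, independent of $n\gg1$, such that
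\begin{gather*}
\widehat W_n\le\max_{\tau\in I}\pi_\tau^*W_n+C\quad\text{for every }I\subset\Sigma_l\text{ of rank }N.
\end{gather*}
Hence along each prime divisor of $X_l$, the $\tau$ for which $\pi_\tau^*W_n$ has a smaller coefficient than $\widehat W_n-C$ form a set of rank $<N$, so of density $\le\epsilon_l$. Consequently,
\begin{gather*}
d^{-kl}\sum_{\tau\in\Sigma_l}\pi_\tau^*W_n\ge(1-\epsilon_l)\,\pi^*(f^l)^*Q_n-C.
\end{gather*}
Intersect both sides with $(h_l^*\omega)^{k-1}$. For any divisor $D$ on $\bP^k$, the intersection number of $\pi_\tau^*D$ with this class is $d^{(k-1)l}\deg\pi\cdot\deg D$, whatever $\tau$ is. We obtain
\begin{gather*}
D_n\ge(1-\epsilon_l)\deg\bigl((f^l)^*Q_n\bigr)-O(1)\quad\text{as }n\to\infty.
\end{gather*}
Dividing by $D_n$ and passing to a limit, we find a positive closed current $R_l$ such that $(f^l)^*R_l\ge S'$ and $(f^l)^*R_l$ has mass $\le1/(1-\epsilon_l)$. By Lemma \ref{lem:density}, $(f^l)^*R_l\to S'$ as $l\to\infty$. So $S'$ is infinitely divisible.

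\subsection*{(II)}
Now let $S$ be a limit point of $[Z_n]/D_n$. Let $u_n$ and $u_n'$ be the potentials of $[Z_n]/D_n$ and $[W_n]/D_n$ with maximum $0$. Then $u_n-u_n'$ differs from $D_n^{-1}\log|s_n|$ by a constant. Along a subsequence, $u_n\to u$ and $u_n'\to u'$ in $L^1$ and a.e., where $u$ is a potential of $S$.

By (I), $u'\circ\pi_\sigma$ does not depend on $\sigma\in\Sigma_l$. So taking logarithms in \eqref{eq:relation}, dividing by $D_n$, and letting $n\to\infty$, we get
\begin{gather}
u\circ\pi_\sigma\le\max_{\tau\in I}u\circ\pi_\tau\quad\text{whenever }\Vv_\sigma\text{ lies in the span of }(\Vv_\tau)_{\tau\in I}.\label{eq:ultra}
\end{gather}
This holds a.e., and so everywhere, on $h_l^{-1}(U_l)$, since $\pi_\sigma^*T=d^{-l}h_l^*T$ is independent of $\sigma$.

We must show that $u$ is constant on the fibers of every iterate of $f$. The truncations $\max\{u,-t\}$ are $T$-psh and also satisfy \eqref{eq:ultra}, so we may assume that $-t\le u\le0$ for some $t>0$.

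For $l\ge l_0$, $1\le r\le N$, and $z=\pi(x)\in f^{-l}(U_l)$, set
\begin{gather*}
m_{l,r}(z):=\min_{I\subset\Sigma_l:\,\rk I\ge r}\ \max_{\sigma\in I}u(\pi_\sigma(x))
\quad\text{and}\quad
\Phi_l:=\frac{1}{2^N-1}\sum_{r=1}^N2^{r-1}m_{l,r}.
\end{gather*}
Since the rank is Galois invariant, $m_{l,r}(z)$ depends only on $h_l(x)=f^l(z)$. For a local inverse $\theta$ of $\pi$, we apply Lemma \ref{lem:psh} to the functions $u\circ\pi_\sigma\circ\theta$ plus a local potential of $T$. It shows that $\Phi_l$ is $T$-psh on $f^{-l}(U_l)$. Being bounded, $\Phi_l$ extends to a $T$-psh function on $\bP^k$ with values in $[-t,0]$.

As $\Sigma_l\subset\Sigma_{l+1}$, we have $m_{l+1,r}\le m_{l,r}$ a.e., with equality for $r=N$ by \eqref{eq:ultra}. Hence $M:=m_{l,N}$ is a.e.\ independent of $l$, and $\Phi_l$ decreases to a function $\Phi$. Moreover $\Pi_jM=M$ and $\Pi_j\Phi=\Phi$ a.e.\ for every $j$.

\subsection*{(III)}
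All relations in this step hold a.e. The numbers $m_{l,1}(z)$ and $M(z)$ are the minimum and the maximum of $u$ on the fiber of $f^l$ through $z$. So
\begin{gather}
0\le\frac{M-u}{2^N-1}\le M-\Phi_l\le M-m_{l,1}\le d^{kl}\,\Pi_l(M-u).\label{eq:sandwich}
\end{gather}
For $j\ge l_0$, the points of a fiber of $f^j$ at which $u<M$ correspond to a subset of $\Sigma_j$ of rank $<N$, by \eqref{eq:ultra}. Hence $\Pi_j(M-u)\le t\epsilon_j$. For $j\ge l$, this and \eqref{eq:sandwich} give
\begin{gather*}
M-\Phi=\Pi_j(M-\Phi_l)+\Pi_j(\Phi_l-\Phi)\le d^{kl}t\epsilon_j+\Pi_j(\Phi_l-\Phi).
\end{gather*}
Integrate against $\omega^k$, let $j\to\infty$ using Lemma \ref{lem:density}, and then let $l\to\infty$ using Lemma \ref{lem:capacity}. We get $\int(M-\Phi)\,\omega^k\le0$. Since $\Phi\le\Phi_l\le M$, we have $\Phi_l=M$, and then $u=M$ by \eqref{eq:sandwich}.

Thus $\Pi_ju=u$ for every $j$, and $S$ is infinitely divisible. The last assertion of Theorem \ref{th:rank} follows from \eqref{eq:criterion}. \qed

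\subsection{Proof of Theorem \ref{th:diff}}\label{sec:proofdiff}
Termwise sums and products of sequences of finite rank have finite rank. So do their partial derivatives, since for $\alpha,b\in\cK$,
\begin{gather*}
\partial_i\bigl(\alpha\cdot(b\circ f^l)\bigr)=\partial_i\alpha\cdot(b\circ f^l)+\sum_{j=1}^k\alpha\,\partial_i(z_j\circ f^l)\cdot\bigl((\partial_jb)\circ f^l\bigr),
\end{gather*}
so that the bound $N_0$ is multiplied by at most $k+1$. Every sequence of complex numbers, every constant sequence in $\cK$, and every sequence $(b\circ f^n)$ with $b\in\cK$ has finite rank, with $N_0=1$. Hence $(P_n[f^n])$ has finite rank whenever the differential polynomials $P_n$ have bounded order and degree, and Theorem \ref{th:rank} applies. \qed

\begin{remark}[eigenvalues of the derivative]\label{rem:eigen}
Let $E(f)=\emptyset$ and $s_n:=\det(D(f^n)-\lambda I_k)$, and let $H_\infty$ be the hyperplane at infinity. Consider a component of $(f^n)^*H_\infty$, other than $H_\infty$, of multiplicity $\nu$. Along it, $\det D(f^n)$ has a pole of order $k\nu+1$, while the $j\times j$ minors of $D(f^n)$ have poles of order $\le j\nu+1$. The multiplicity of $H_\infty$ itself is $o(d^n)$, because $H_\infty$ is totally invariant under no iterate. So $\deg s_n\ge kd^n-o(d^n)$, and Theorem \ref{th:diff} applies to the whole sequence.
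\end{remark}

\begin{remark}[polynomials in one variable]\label{rem:poly}
Let $f\in\bC[z]$, let $g$ be the Green function of its filled-in Julia set $K(f)$, and let $s_n:=(f^n)^{(m)}-a$ with $m\ge1$. Then $u_n:=(d^n-m)^{-1}\log|s_n|-g$ is a potential of $[s_n=0]/(d^n-m)$. For a suitable $C>1$, the map $f^n$ is bounded on the $C^{-n}$-neighborhood of $K(f)$, uniformly in $n$. So Cauchy's estimate and the maximum principle give $u_n\le O(nd^{-n})$ on $\bP^1$. The leading coefficient of $s_n$ gives $u_n(\infty)\to0$. If $b\in E(f)\cap\bC$, then $s_n(b)=-a$ for $n\gg1$, so $u_n(b)\to0$ unless $a=0$. Every limit point $u$ of $(u_n)$ dominates the upper limit of the corresponding subsequence. Hence Theorem \ref{th:rank} and \eqref{eq:criterion} yield equidistribution whenever $a\ne0$ or $E(f)=\{\infty\}$. These are \cite[Theorem 1]{OV} and \cite[Theorem 1]{Ok23}.
\end{remark}

\section{Proof of Theorem \ref{th:moving}}\label{sec:moving}

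Let $F$ be a homogeneous lift of $f$ to $\bC^{k+1}$, and let $G:=\lim_nd^{-n}\log\|F^n\|$. Then $G\circ F=dG$ and $G=\log\|\cdot\|+O(1)$. Write the equation of $H$ as $\sum_ja_j(Z)b_j(W)=0$, where the $a_j$ are distinct monomials of degree $e'$ and the $b_j$ are non-zero forms of degree $e$. Set
\begin{gather*}
H_n:=\sum_ja_j\cdot(b_j\circ F^n),\quad D_n:=ed^n+e',\\
u_n:=\frac{\log|H_n|}{D_n}-G,\quad v:=\frac{\log\max_j|b_j|}{e}-G.
\end{gather*}
The functions $u_n$ and $v$ descend to $\bP^k$, and $u_n\le O(d^{-n})$ uniformly. By the assumption on $H$, the $T$-psh function $v$ is not identically $-\infty$ on any component of $E(f)$. So $d^{-n}v\circ f^n\to0$ in $L^1$ by Theorem \ref{th:DS}.

Fix $l$ with $d^l>e'$. For a.e.\ $z=[Z]$, the fiber of $f^l$ through $z$ is a reduced complete intersection of $k$ hypersurfaces of degree $d^l$, so no non-zero form of degree $e'$ vanishes on it. Lift its points $z'$ to vectors $Z'$ with $F^l(Z')=F^l(Z)$. Then $G(Z')=G(Z)$, the matrix $(a_j(Z'))_{Z',j}$ is injective, and
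\begin{gather*}
H_n(Z')=\sum_ja_j(Z')\,b_j(F^n(Z))\quad\text{for }n\ge l.
\end{gather*}
It follows that $H_n\not\equiv0$ for $n\ge l$, and that for a.e.\ $z$,
\begin{gather}
\max_{z':\,f^l(z')=f^l(z)}u_n(z')=\frac{e}{D_n}\,v(f^n(z))+O(d^{-n})\quad\text{as }n\to\infty.\label{eq:fibermax}
\end{gather}
In particular $\max u_n\to0$, so the potentials $u_n$ of the currents $[H_n=0]/D_n$ form a relatively compact sequence in $L^1$. Let $u$ be a limit point. By \eqref{eq:fibermax}, the maximum of $u$ on almost every fiber of $f^l$ is $0$.

On the other hand, the sequence
\begin{gather*}
s_n:=\frac{H_n}{a_1\cdot(b_1\circ F^n)}=\sum_j\frac{a_j}{a_1}\cdot\Bigl(\frac{b_j}{b_1}\circ f^n\Bigr)\in\cK
\end{gather*}
has finite rank, and
\begin{gather*}
[H_n=0]=[\operatorname{div}s_n]+[a_1=0]+(f^n)^*[b_1=0].
\end{gather*}
Pass to a subsequence on which $\deg s_n/D_n\to c\in[0,1]$. By Theorem \ref{th:rank} if $c>0$, and trivially if $c=0$, we have $T+\ddc u=c(S_1-S_2)+S_3$ for some infinitely divisible $S_1,S_2,S_3\in\cC$. Hence $\Pi_lu=u$, that is, $u$ is constant on the fibers of $f^l$. Therefore $u=0$, and $[H_n=0]/D_n\to T$. \qed

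\section{Proof of Theorem \ref{th:gcd}}\label{sec:gcd}

Let $k=1$, and let $f$ be non-integrable. We keep the notation $\cK,\cK_l,G_l$. Adding unused variables, we assume that $m\ge3$.

\subsection{Invariant sets of jets}
Regard $J:=\bC^{m+1}$ as the space of $m$-jets at $0$ of holomorphic functions $y$, with coordinates $y_i=y^{(i)}(0)$. The algebraic group $\Gamma$ of $m$-jets of biholomorphic germs fixing $0$ acts linearly on $J$ by $\gamma\cdot y:=y\circ\gamma^{-1}$. It fixes the \emph{constant jets} $(c,0,\ldots,0)$, $c\in\bC$. For a local biholomorphism $\varphi$ at $x\in\bC$, let $j_x\varphi\in\Gamma$ be the jet of $t\mapsto\varphi(x+t)-\varphi(x)$.

Set $\xi_n:=(f^n,(f^n)',\ldots,(f^n)^{(m)})\in\cK^{m+1}$. Let $A_l\in\mathrm{GL}(m+1,\cK)$ be the matrix of the action of $j_xf^l$, as a function of $x$. By the chain rule, $A_{l+1}=(A_1\circ f^l)A_l$ and $A_l\xi_n=\xi_{n-l}\circ f^l$. Hence for $g\in G_l$, the formula
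\begin{gather*}
g\star\xi:=A_l^{-1}g(A_l\xi),\quad\xi\in\oK^{m+1},
\end{gather*}
is unchanged when $l$ is increased. It defines a semilinear action of $G_\infty:=\bigcup_lG_l$. Each $g\in G_l$ fixes the constant jets and every $\xi_n$ with $n\ge l$.

The next lemma is close to Casale's determination of the Galois envelope of a rational function \cite{Casale}. We give a direct proof of the form we need.

\begin{lemma}\label{lem:invariant}
Every $G_\infty$-invariant algebraic subset $Z$ of $\oK^{m+1}$ is obtained by extension of scalars from a $\Gamma$-invariant algebraic subset of $J$.
\end{lemma}

\begin{proof}
For $\delta\gg1$, the set $Z$ is cut out by the space $V$ of polynomials of degree $\le\delta$ vanishing on it. By Galois descent, $V$ is defined over $\cK$. So it is a rational map $x\mapsto V(x)$ from $\bP^1$ to a Grassmannian of the space of complex polynomials of degree $\le\delta$ on $J$. Likewise $A_lZ$ is defined over $\cK_l$, so $j_xf^l\cdot V(x)$ is a function of $f^l(x)$. Therefore
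\begin{gather}
V(\varphi(x))=j_x\varphi\cdot V(x)\label{eq:equivariant}
\end{gather}
for every local biholomorphism $\varphi$ of $\bC$ with $f^l\circ\varphi=f^l$ for some $l$. In particular, $V$ maps an infinite set into a single orbit $\Gamma\cdot V_*$. Orbits are constructible, so $V$ maps a cofinite set $U\subset\bC$ into this orbit. We may assume that $U$ contains no critical point of $f$. It remains to show that the stabilizer $\Gamma_*$ of $V_*$ is $\Gamma$.

\smallskip
\noindent\textbf{(I)} We claim that there are $l$ and $x_0,x_1\in U$ such that
\begin{gather*}
f^l(x_0)=f^l(x_1)\quad\text{and}\quad\rho:=\frac{\deg_{x_0}f^l}{\deg_{x_1}f^l}\ne1,
\end{gather*}
where $\deg_x$ is the local degree. Suppose not. Every $w\notin E(f)$ has a non-periodic iterated preimage, and so a backward orbit $(w_l)_{l\ge0}$, $w_0=w$, which eventually stays in $U$. The integer $\deg_{w_l}f^l$ is eventually a constant $\nu(w)$. By our assumption, $\nu(w)$ does not depend on the choice of such an orbit. Then $\nu(f(w))=\nu(w)\deg_wf$ on $\bP^1\setminus E(f)$, and $\nu=1$ off the postcritical set. The existence of such a function characterizes the integrable maps \cite[Theorem 4.1]{Milnor}, so the claim holds.

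\smallskip
\noindent\textbf{(II)} On a small half-disk $\{\operatorname{Re}\zeta>0,\ |\zeta|\ll1\}$, the equation $f^l\circ\varphi=f^l$ has a solution $\varphi(x_0+\zeta)=x_1+c\zeta^\rho(1+o(1))$ with $c\ne0$. Near $x_i$, write $V(x)=\tau_i(x)\cdot V_*$ with $\tau_i$ holomorphic and $\Gamma$-valued. By \eqref{eq:equivariant}, for small $\zeta>0$,
\begin{gather*}
\gamma_\zeta:=\tau_1(\varphi(x_0+\zeta))^{-1}\circ j_{x_0+\zeta}\varphi\circ\tau_0(x_0+\zeta)\in\Gamma_*.
\end{gather*}
Since $|\gamma_\zeta'(0)|\asymp\zeta^{\rho-1}$, the group $\Gamma_*$ contains an element whose multiplier has modulus $\ne1$. This element is conjugate in $\Gamma$ to a dilation of infinite order. Replacing $V_*$ by another point of its orbit, and the $\tau_i$ accordingly, we may thus assume that the algebraic group $\Gamma_*$ contains all dilations $t\mapsto\lambda t$.

Now $\zeta^{-\rho}\gamma_\zeta(\zeta t)$ belongs to $\Gamma_*$, and as $\zeta\searrow0$ it tends to $c_1((1+c_0t)^\rho-1)$ for some $c_0,c_1\in\bC^*$. Hence
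\begin{gather*}
\gamma(t):=(1+t)^\rho-1\in\Gamma_*.
\end{gather*}
Conjugation by dilations shows that $\Gamma_*$ is connected and that its Lie algebra is spanned by some of the fields $t^i\partial_t$, $1\le i\le m$. If $t^2\partial_t$ were missing, all elements of $\Gamma_*$ would have vanishing second derivative at $0$. If $t^3\partial_t$ were missing, they would have vanishing Schwarzian derivative at $0$. For $\gamma$, these two numbers are $\rho(\rho-1)\ne0$ and $(1-\rho^2)/2\neq0$. Since $t\partial_t$, $t^2\partial_t$, and $t^3\partial_t$ generate the Lie algebra of $\Gamma$, we conclude that $\Gamma_*=\Gamma$.
\end{proof}

We need two consequences of Lemma \ref{lem:invariant}.
\begin{itemize}
\item[(a)] \emph{Every non-empty $G_\infty$-invariant algebraic set contains a constant jet.} Indeed, the closure of every $\Gamma$-orbit in $J$ contains one.
\item[(b)] \emph{For every non-zero $R\in\oK[y_0,\ldots,y_m]$, we have $R(\xi_n)\ne0$ for $n\gg1$.} Otherwise, the Zariski closures of the sets $\{\xi_n:n\ge l,\ R(\xi_n)=0\}$ would stabilize, as $l\to\infty$, to a proper $G_\infty$-invariant set containing some $\xi_n$. But the $\Gamma$-orbits of the jets $\xi_n(x)$, for $x\in\bC\setminus f^{-n}(\infty)$, have dense union in $J$.
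\end{itemize}

\subsection{Counting common zeros}
Let $Z\subsetneq\oK^{m+1}$ be an algebraic set. Choose generators $R_1,\ldots,R_p$ of its ideal, with coefficients in a finite extension $L$ of $\cK$. For the order of vanishing $v$ at a point of the compact Riemann surface of $L$, set
\begin{gather*}
\lambda_Z(n,v):=\max\bigl\{0,\min_iv(R_i(\xi_n))\bigr\}\quad\text{and}\quad
N_Z(n):=\frac{1}{[L:\cK]}\sum_{v:\,v(f^n)\ge0}\lambda_Z(n,v).
\end{gather*}
By (b), $N_Z(n)$ is finite for $n\gg1$, and it does not change when $L$ is enlarged.

If $v(f^n)\ge0$, then all coordinates of $\xi_n$ have order $\ge0$ at $v$. So for every $R$ in the ideal generated by any given polynomials $R_i$,
\begin{gather}
v(R(\xi_n))\ge\min_iv(R_i(\xi_n))-c_v.\label{eq:ideal}
\end{gather}
Here and below, $c_v\ge0$ denotes constants which are independent of $n$ and vanish for all but finitely many $v$. In particular, a change of generators changes $N_Z(n)$ by $O(1)$. From \eqref{eq:ideal} and the Nullstellensatz, we also get
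\begin{gather}
\lambda_{Z\cup Z'}\le\lambda_Z+\lambda_{Z'}+c_v\quad\text{and}\quad\min\{\lambda_Z,\lambda_{Z'}\}\le C\lambda_{Z\cap Z'}+c_v\label{eq:lattice}
\end{gather}
for some $C=C(Z,Z')$. For the same reason, the left-hand side of \eqref{eq:gcd} is $O(N_{Z_0}(n)+1)$, where $Z_0:=\{P=Q=0\}$.

For $g\in G_l$, the ideal of $g\star Z$ is generated by the polynomials $\xi\mapsto g(R_i(g^{-1}\star\xi))$, whose values at $\xi_n$ are $g(R_i(\xi_n))$ when $n\ge l$. Take $L$ Galois over $\cK_l$. Then $g$ permutes the valuations $v$ and fixes $f^n$, so
\begin{gather}
N_{g\star Z}(n)=N_Z(n)+O(1).\label{eq:galois}
\end{gather}
Finally, at a pole of $f^n$ of order $\nu$, the coordinates of $\xi_n$ have poles of order $\le(m+1)\nu$. A non-zero element of $L$ has as many zeros as poles. So by (b), every $R\ne0$ of degree $\le\delta$ satisfies
\begin{gather}
\frac{1}{[L:\cK]}\sum_v\max\{0,v(R(\xi_n))\}\le(m+1)\delta d^n+O(1).\label{eq:first}
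\end{gather}

Suppose now that \eqref{eq:gcd} fails. Let $Z\subset Z_0$ be an algebraic set which is minimal subject to
\begin{gather*}
\epsilon:=\limsup_{n\to\infty}d^{-n}N_Z(n)>0.
\end{gather*}
It is non-empty, it is irreducible by \eqref{eq:lattice}, and $\dim Z\le m-1$ since $P$ and $Q$ are coprime.

Let $Z_1,\ldots,Z_q$ be distinct members of the $G_\infty$-orbit of $Z$. They have the same affine Hilbert function as $Z$, which is $O(\delta^{m-1})$ in degree $\delta$. The space of polynomials of degree $\le\delta$ has dimension $\ge\delta^{m+1}/(m+1)!$. Hence some $R\ne0$ of degree $\le C_Z\sqrt q$ vanishes on all the $Z_i$, where $C_Z$ depends only on $Z$. We have
\begin{gather*}
\sum_{i=1}^q\lambda_{Z_i}\le\max_i\lambda_{Z_i}+\sum_{i<j}\min\{\lambda_{Z_i},\lambda_{Z_j}\}.
\end{gather*}
The first term on the right is at most $\max\{0,v(R(\xi_n))\}+c_v$ by \eqref{eq:ideal}. For $i\neq j$, the minimality of $Z$ and \eqref{eq:galois} give $N_{Z_i\cap Z_j}(n)=o(d^n)$. Summing over $v$ and using \eqref{eq:lattice}, \eqref{eq:galois}, and \eqref{eq:first}, we obtain
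\begin{gather*}
q\epsilon\le(m+1)C_Z\sqrt q.
\end{gather*}
So $q$ is bounded, and the orbit of $Z$ is finite. Its union is a $G_\infty$-invariant algebraic set, so it contains a constant jet by (a). This jet is fixed by $G_\infty$, and hence lies in $Z$. It is a common constant solution of $P$ and $Q$, contrary to the hypothesis. This proves \eqref{eq:gcd}.

For the second assertion, we may assume that $P\notin\bC(z)$. Let $\mathcal D:=\partial_z+\sum_iy_{i+1}\partial_{y_i}$, so that $(\mathcal DP)[f^n]=(P[f^n])'$. Suppose that an irreducible factor $P_1$ of $P$ divides $\mathcal DP$. As $P$ is square-free, $P_1$ divides $\mathcal DP_1$. If $y_r$ is the last variable occurring in $P_1$, then $P_1$ divides the coefficient $\partial_{y_r}P_1\ne0$ of $y_{r+1}$ in $\mathcal DP_1$, which is impossible. So \eqref{eq:gcd} applies to $P$ and $Q=\mathcal DP$. A zero of $P[f^n]$ of multiplicity $\nu\ge2$ contributes $\nu-1\ge\nu/2$ to that sum, and Theorem \ref{th:gcd} follows. \qed

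\end{document}
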